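# Sharp Rates and Universal Consistency for Random Forest Type Algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blum, Hiabu, Mammen and Meyer proved that greedy randomized regression trees with $L$ daughter cells per node are consistent if a sufficient impurity decrease occurs with probability $\delta\ge 1-1/L$. We replace their theorem by a finite-sample risk bound for every $\delta>0$, every covariate distribution and every response with more than two moments. It yields consistency at all depths $k\to\infty$ with $L^k/n\to0$. For bounded responses and a bounded number of candidate splits, it is optimal up to a constant. We then ask whether an impurity condition is needed at all. In fixed dimension, Interaction Forests, Random Split Random Forests and Extremely Randomized Trees with independently drawn cuts are consistent for every regression function. Extremely Randomized Trees with `mtry` distinct coordinates have this property if and only if `mtry` $\le2$. In dimension at least two, forests of CART trees have it for no value of `mtry`.

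## 1 Introduction

Random Forests (Breiman, 2001) average regression trees that are grown by repeatedly choosing the split with the smallest residual sum of squares. Many variants keep this greedy choice and change the list of splits on offer. Extremely Randomized Trees (Geurts et al., 2006) draw the cut points at random. Interaction Forests (Hornung and Boulesteix, 2022) cut along two coordinates at once, and oblique trees cut along hyperplanes. In all of them, the same data select the cells and estimate the values on the cells.

Blum et al. (2023), henceforth BHMM, treat these algorithms and their own Random Split Random Forests (RSRF) in one framework. Building on the sufficient impurity decrease (SID) condition of Chi et al. (2022), they assume that, with probability $\delta$, some candidate split removes a fixed fraction of the variance of the regression function in the cell. Their main theorem gives consistency, without a rate, if $\delta\ge1-1/L$ and the depth diverges but stays below $c\log n$ for some $c>0$. It also requires a density bounded above and below, a bounded regression function, and symmetric errors that are independent of the covariates and have sufficiently many moments.

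This paper makes three contributions.

- We prove a risk bound for every $\delta>0$ whose only further distributional assumption is $E|Y|^q<\infty$ for some $q>2$ (Theorem 1). The range of depths and the moment condition cannot be relaxed, and for bounded responses and a bounded number of candidates the bound is attained (Proposition 1).
- We prove consistency under a much weaker condition (Theorem 2). For Interaction Forests, RSRF and several forms of Extremely Randomized Trees, this condition holds for every distribution (Theorem 3).
- We show that CART forests, and Extremely Randomized Trees with `mtry` $\ge3$, can be inconsistent at every depth $k\le\log_2n$ (Theorem 4). For such depths, this answers the question of BHMM whether pure interactions can make Random Forests inconsistent.

We now describe related work. CART is consistent in additive models (Scornet et al., 2015; Klusowski and Tian, 2024) and has a polynomial rate under SID (Chi et al., 2022). The best global rate under SID that we know is due to Mazumder and Wang (2023). For bounded responses and a density bounded above and below, they obtain $n^{-\phi}\log^2(n)\log(nd)$ with high probability, where $\phi$ depends on the SID constant. In this case we obtain $(\log(nd)/n)^\phi$ in expectation, for every design. Xu et al. (2026) study a different question, namely pointwise rates of CART under stopping rules. Oblique trees with rich sets of directions are treated by Cattaneo et al. (2024) and Zhan et al. (2022).

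On the negative side, Biau et al. (2008) describe a classification problem in which infinitely many stripes keep greedy trees from ever cutting a checkerboard. Theorem 4(b) is a smooth, finite-sample version of their idea. Ferreira (2019) and Blum et al. (2024) give heuristic and numerical evidence that forests miss pure interactions. Tan et al. (2024) prove lower bounds for binary covariates in growing dimension. Chetverikov et al. (2026) show that forests with a fixed node size are inconsistent because of their variance, whereas our counterexamples concern the bias.

### 1.1 Organisation of the Paper

Section 2 contains the framework and the risk bound. Section 3 removes the SID condition where this is possible and gives the counterexamples. Section 4 lists what remains open. All proofs are in the appendix.

## 2 Rates under Probabilistic SID Conditions

Let $(X,Y),(X_1,Y_1),\dots,(X_n,Y_n)$ be i.i.d. with $EY^2<\infty$. The covariate $X$ has law $\nu$ on a measurable space $\mathcal X$, and $m(x)=E[Y\mid X=x]$.

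### 2.1 General Tree Estimator

For a cell $t\subseteq\mathcal X$ with $\nu(t)>0$, let $\nu_t$ be the conditional law of $X$ given $X\in t$. We write $\bar f(t)$, $\operatorname{Var}_t$ and $\operatorname{Cov}_t$ for means, variances and covariances under $\nu_t$. The *impurity decrease* of a real or vector valued function $f$ under a partition $P=(t_1,\dots,t_L)$ of $t$ is
$$\mathbf S_f(t;P)=\sum_{l=1}^L\nu_t(t_l)\,|\bar f(t_l)-\bar f(t)|^2 .$$
Its empirical version $\widehat{\mathbf S}(t;P)$ uses the empirical measure $\nu_n$ in place of $\nu$, and the mean response $\hat Y(A)$ over a set $A$ in place of $\bar f(A)$. We put $0/0=0$.

**Definition 1 (General tree estimator).** The nodes of the $L$-ary tree carry i.i.d. randomization variables that are independent of the data. A cell $t$ and the variable at its node determine a nonempty collection $\mathcal D(t)$ of candidate partitions of $t$ into $L$ possibly empty sets. Start from $T_0=\{\mathcal X\}$. Obtain $T_j$ by splitting every $t\in T_{j-1}$ according to a maximizer of $\widehat{\mathbf S}(t;\cdot)$ over $\mathcal D(t)$. Ties may be broken by any rule that ignores the variables at deeper nodes. The estimator of depth $k$ is $\hat m_k=\sum_{t\in T_k}\hat Y(t)1_t$, and its risk is
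$$\mathcal R_k=E\big(\hat m_k(X)-m(X)\big)^2 .$$

This is the estimator of BHMM. We assume throughout that suprema are measurable and that near-maximizers can be selected measurably. Conditions on cells refer to all cells of positive probability that the algorithm can reach.

### 2.2 Probabilistic SID Condition

Condition (C1\*) of BHMM asks that, for every cell $t$, the inequality $\operatorname{Var}_t(m)\le\alpha_1\sup_{P\in\mathcal D(t)}\mathbf S_m(t;P)$ holds with probability at least $\delta$. It implies the following with $\rho=\delta/\alpha_1$.

**Condition (C1) (SID in the mean).** There is $\rho\in(0,1]$ such that every cell $t$ satisfies
$$E\sup_{P\in\mathcal D(t)}\mathbf S_m(t;P)\ge\rho\operatorname{Var}_t(m).$$

### 2.3 Conditions on the Algorithm

**Condition (Tree).** There are $B\ge1$ and $V\ge0$ for which one of the following holds.

(a) Every collection $\mathcal D(t)$ has at most $B$ members. In this case we put $V=0$.

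(b) Every candidate has the form $(t\cap g^{-1}(l))_{l\le L}$, where $g$ belongs to a fixed class of maps $\mathcal X\to\{1,\dots,L\}$ with at most $B(N+1)^V$ restrictions to any $N$ points.

The algorithm enters our bounds through
$$\ell_k=1+\log B+V\log(3n/L^k).$$

**Examples.** Let $\mathcal X=[0,1]^d$. A *cut* separates $\{x_j\le c\}$ from $\{x_j>c\}$. Random coordinates are drawn uniformly. A random cut point is uniform on the smallest interval containing $\{x_j:x\in t\}$, so that, as in BHMM, it does not depend on the data.

1. *CART* offers all cuts along `mtry` distinct random coordinates. Here (b) holds with $B=d$ and $V=1$.
2. *Extremely Randomized Trees* in the form of BHMM offer `nsplit` independent random cuts. In the form of Geurts et al. (2006), written ET(`mtry`), they offer one random cut in each of `mtry` distinct random coordinates. Both satisfy (a).
3. *Interaction Forests* draw `npairs` pairs of random cuts, each pair in two distinct coordinates. A pair offers seven splits: the two cuts, each of the four quadrants against the rest, and the checkerboard. Here (a) holds with $B=7\cdot$`npairs`.
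4. *Oblique trees* with hyperplanes involving two coordinates satisfy (b) with $B=d^2$ and $V=2$.
5. *RSRF* draws $W$ independent random cuts. It offers all partitions into $L=4$ cells that consist of one of these cuts followed by an arbitrary cut in each half. Here (b) holds with $B=d^3$ and $V=3$.

### 2.4 Consistency and Rates

**Theorem 1 (Risk of general tree estimators).** Assume (C1), (Tree) and $M=\|Y\|_q<\infty$ for some $q\in(2,\infty]$. There is a constant $C$, depending only on $L$ and $q$, such that whenever $L^k\le n$,
$$\sqrt{\mathcal R_k}\;\le\;(1-\rho)^{k/2}\sqrt{\operatorname{Var}m(X)}\;+\;CM\sqrt{\ell_k}\,\Big(\frac{L^k}{n}\Big)^{1/2-1/q}.$$
In particular, for fixed $B,V,\rho,M$, we have $\mathcal R_k\to0$ if $k\to\infty$ and $L^k/n\to0$.

Balancing the two terms gives a rate.

**Corollary 1.** Let $\rho<1$, $a=-\log_L(1-\rho)$ and $\theta=1-2/q$, and suppose $\ell_0\le n^\theta$. For $k=\lfloor(a+\theta)^{-1}\log_L(n^\theta/\ell_0)\rfloor$,
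$$\mathcal R_k\le C_{L,q,\rho}\,M^2\,(\ell_0/n^{\theta})^{a/(a+\theta)} .$$

For bounded $Y$, put $\phi=a/(1+a)$. The rate is $(\log(nd)/n)^\phi$ for CART, oblique trees and RSRF. For Extremely Randomized Trees and Interaction Forests with a fixed number of candidates it is $n^{-\phi}$, and the dimension enters only through $\rho$. By Jensen's inequality, all these bounds extend to averages of trees. Appendix C.6 shows that the proof also covers the grid conditions of BHMM.

**Proposition 1 (Sharpness).**

(a) Let $L\ge2$, $\delta\in(0,1]$ and $\alpha_1\ge1$. There are an algorithm with $B=1$, $V=0$ and a distribution with bounded $Y$ that satisfy (C1\*) and, for all $k$ and $n$,
$$\mathcal R_k\ge(1-\delta/\alpha_1)^k+\frac{L^k}{L^k+n}.$$

(b) There are an algorithm satisfying (Tree) and a distribution with $m=0$ and $EY^2=1$ such that $\limsup_n\mathcal R_{k_n}>0$ for all sequences $k_n\ge1$.

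Thus the exponent $\phi$ is exact for every $(L,\delta,\alpha_1)$, the condition $L^k/n\to0$ is necessary, and $q=2$ is not enough.

**Remark (On the proof).** BHMM need good splits on every branch of the tree, which forces their threshold on $\delta$. We average the one-step decrease over the randomization, as Klusowski and Tian (2024) and Cattaneo et al. (2024) do in their settings. The main step compares a whole level of the tree with the best available level by a least squares inequality. This inequality is additive in the $L^2$ norm, so the errors of successive levels form a geometric series.

## 3 Consistency for All Regression Functions

In this section the algorithm and the distribution do not depend on $n$.

### 3.1 A Weaker Condition

A tree can make progress in two ways. Either some candidate is good for $m$, or all candidates refine the cell in a way that some other function detects.

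**Condition (C0).** For every $\eta>0$ there are $\Lambda<\infty$, a square integrable function $f:\mathcal X\to\mathbb R^p$ for some $p$, and a function $\psi\ge0$ with $E\psi(X)\le\eta$, such that every cell $t$ satisfies
$$\operatorname{Var}_t(m)\le\Lambda\,E\Big[\sup_{P\in\mathcal D(t)}\mathbf S_m(t;P)+\inf_{P\in\mathcal D(t)}\mathbf S_f(t;P)\Big]+\bar\psi(t).$$

Condition (C1) is the case $f=0$, $\psi=0$.

**Theorem 2.** Assume (C0) and (Tree), and let $k\to\infty$ and $L^k/n\to0$. If $E|Y|^q<\infty$ for some $q>2$, then $\mathcal R_k\to0$. If only $EY^2<\infty$, then the risk of $\hat m_k$ clipped to $[-\beta_n,\beta_n]$ tends to zero, provided $\beta_n\to\infty$ and $\beta_n^2\ell_kL^k/n\to0$.

### 3.2 Algorithms That Need No Impurity Condition

**Condition (R).** We have $\mathcal X=[0,1]^d$, and for some fixed $r\le d$ and $W$, the collection $\mathcal D(t)$ is the union of $W$ i.i.d. batches. A batch is based on a random set $J$ of $r$ distinct coordinates and independent random cut points $c_j$, $j\in J$. The indicators $s_j=1\{x_j>c_j\}$ divide the cube into $2^r$ orthants. The batch has two properties.

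(i) Each of its candidates refines $\{t\cap A,\,t\setminus A\}$ for some union $A$ of some, but not all, of the orthants.

(ii) For each $I$ with $\emptyset\ne I\subsetneq J$, one of its candidates refines the split of $t$ according to $s_I=\prod_{j\in I}s_j$.

**Theorem 3.** Under (R), Condition (C0) holds for every law $\nu$ and every $m\in L^2(\nu)$.

Call an algorithm *universally consistent* if the conclusions of Theorem 2 hold for every distribution of $(X,Y)$.

**Corollary 2.** In every fixed dimension, the following are universally consistent: RSRF for every $W$, Extremely Randomized Trees in the form of BHMM for every `nsplit`, Interaction Forests for every `npairs`, and ET(`mtry`) for `mtry` $\le2$.

Indeed, (R) holds with $r=2$ for Interaction Forests and ET(2), and with $r=1$ for the others. For $r=1$ the mechanism is familiar from purely random forests (Biau et al., 2008): cells shrink whichever candidate is chosen. For $r=2$ they need not shrink, and the proof rests on a dichotomy. If two random cuts often leave mass in all four quadrants, every candidate makes progress. Otherwise, smooth functions are almost additive on the cell, and the greedy choice makes progress.

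### 3.3 Algorithms That Do Need One

Let $\varphi(x)=(x_1-\frac12)(x_2-\frac12)$. In the next theorem, $\tilde m$ is a tree estimator of depth $k=k_n$, or an average of finitely or infinitely many such trees, all grown on the full sample. Its risk is denoted by $\tilde{\mathcal R}$.

**Theorem 4.** Let $X$ be uniform on $[0,1]^d$ and let $Y-m(X)$ be bounded.

(a) Consider CART with $3\le$ `mtry` $\le d$ and $m=\varphi+x_3+\dots+x_d$. If $k\le c\log_2n$ with $c<1/3$, then $\liminf\tilde{\mathcal R}\ge1/144$.

(b) For every $d\ge2$ there is $m\in C^\infty([0,1]^d)$ such that CART has $\liminf\tilde{\mathcal R}>0$ for every `mtry` and all depths $k\le\log_2n$.

(c) For $3\le$ `mtry` $\le d$ there is a bounded $m$ such that ET(`mtry`) has $\liminf\tilde{\mathcal R}\ge1/144$ for all depths $k\le\log_2n$.

For $d=3$, part (a) is the example of BHMM, and it covers the depths $k<\frac14\log_2n$ of their consistency result for RSRF. Part (c) and Corollary 2 show that ET(`mtry`) is universally consistent exactly when `mtry` $\le2$.

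## 4 Conclusion and Outlook

Under probabilistic SID, general tree estimators converge at a polynomial rate for every $\delta>0$. Without SID, we have decided universal consistency for the axis-parallel algorithms of Section 2.3.

We have not shown that the logarithm in $\ell_k$ for $V>0$, or the exponent $1-2/q$ for finite $q$, is optimal. Theorem 4 does not cover bootstrap samples or trees deeper than $\log_2n$, in which splits driven by noise might reveal an interaction.

## Appendix A. Structure of the Appendix

Appendix B collects the estimates behind Theorems 1 and 2. Appendix C proves the results in the order in which they were stated. Up to the end of Appendix C.3, the constant $C$ depends at most on $L$, $q$ and the exponent $\gamma$ of Lemma 1.

## Appendix B. Preparation for the Proofs

Write $\|\cdot\|$ and $\|\cdot\|_n$ for the norms of $L^2(\nu)$ and $L^2(\nu_n)$. For a random function $g$, put
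$$\mathsf N(g)=(E\|g\|^2)^{1/2},\qquad\mathsf N_n(g)=(E\|g\|_n^2)^{1/2}.$$
For a partition $T$, let $\Pi_T$ and $\hat\Pi_T$ denote population and sample averaging over its cells. Put $u_j=\ell_jL^j/n$, where always $L^j\le n$.

### B.1 Counting Trees

Fix the randomization at all nodes. Let $\mathcal T_j$ consist of the partitions reachable in $j$ steps through any choices among the candidates. Let $\mathcal U_{j,s}$ consist of the unions of at most $s$ cells from one member of $\mathcal T_j$. For a set of at most $2n$ points, let $\Delta_j$ count its partitions induced by $\mathcal T_j$, as in Lugosi and Nobel (1996). Let $\Delta_{j,s}$ count its subsets cut out by $\mathcal U_{j,s}$.

**Lemma 1.** For $\gamma\in(0,1)$,
$$\log\Delta_j\le Cnu_j,\qquad\log\Delta_{j,s}\le Cnu_j\min(1,s/L^j)^\gamma .$$

*Proof.* The case $s=0$ is trivial. Otherwise, mark the root, the leaves in the union and their ancestors. Level $i$ has at most $x_i=\min(s,L^i)$ marked nodes. Describe the union level by level, recording at each marked node its split and its marked daughters.

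Under (Tree)(a), earlier records determine the cell, and there are at most $B$ splits. Under (b), they determine the $N_t$ points in the cell, and these can be distributed in at most $B(N_t+1)^V$ ways. Since $\sum_tN_t\le2n$ and the logarithm is concave, level $i$ offers at most $\exp h(x_i)$ possibilities, where
$$h(x)=x\big[\log(2^LB)+V\log(1+2n/x)\big]$$
is increasing. Put $K=L^j$ and $\gamma'=(1+\gamma)/2$. As $V\le\ell_j$, we have for $x\le K$
$$h(x)\le\ell_jx\big(L+\log(K/x)\big)\le C\ell_jK(x/K)^{\gamma'}.$$
Now $(x_i/K)^{\gamma'}\le\min(1,s/K)^\gamma L^{-(j-i)(\gamma'-\gamma)}$, and we sum over $i<j$. Marking all nodes gives the bound on $\Delta_j$. ∎

### B.2 Empirical and Population Norms

Fix $\beta>0$ and a function $g_0$ with $|g_0|\le\beta$. For $T\in\mathcal T_j$, let $V_T\subseteq\mathbb R^n$ be spanned by the sample values of $g_0$ and of the indicators of the cells of $T$. For $\zeta\in\mathbb R^n$, put $Z(\zeta)=\max_{T\in\mathcal T_j}\|\operatorname{proj}_{V_T}\zeta\|_n$.

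**Lemma 2.** (a) Suppose that, given the covariates and the randomization, the $\zeta_i$ are independent, centered, and each confined to an interval of length $2\beta$. Then $EZ(\zeta)^2\le C\beta^2u_j$.

(b) Let $f$ be a random function with $|f|\le\beta$ that is constant on the cells of some member of $\mathcal T_j$. Then
$$|\mathsf N(f-g_0)-\mathsf N_n(f-g_0)|\le C\beta\sqrt{u_j}.$$

*Proof.* We condition on the randomization.

(a) Scale to $\beta=1$. Let $Q$ be an orthogonal projection of rank $D$ and let $G$ be a standard normal vector. Given the covariates, Hoeffding's lemma gives
$$Ee^{|Q\zeta|^2/4}=Ee^{\langle QG,\zeta\rangle/\sqrt2}\le Ee^{|QG|^2/4}=2^{D/2}.$$
There are at most $\Delta_j$ spaces $V_T$, each of dimension at most $L^j+1$. Hence $nEZ^2\le4E\log\Delta_j+2(L^j+1)$, and Lemma 1 applies.

(b) We use the offset symmetrization of Liang et al. (2015). Let $g$ range over all admissible differences $f-g_0$, and let $\epsilon\in(0,1]$. Let $\|\cdot\|_{n'}$ refer to an independent second sample, and let $\sigma_i$ be independent random signs. By Jensen's inequality, both $E\sup_g[\|g\|^2-(1+\epsilon)\|g\|_n^2]$ and $E\sup_g[\|g\|_n^2-(1+\epsilon)\|g\|^2]$ are at most
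$$E\sup_g\big[\|g\|_{n'}^2-(1+\epsilon)\|g\|_n^2\big]\le2E\sup_g\Big[\frac{1+\epsilon/2}{n}\sum_i\sigma_ig(X_i)^2-\frac\epsilon2\|g\|_n^2\Big].$$
The map $\chi(z)=(1+\epsilon/2)z^2$ is $6\beta$-Lipschitz on $[-2\beta,2\beta]$. For any functional $\Psi$ not involving $\sigma_i$,
$$\begin{aligned}E_{\sigma_i}\sup_g[\sigma_i\chi(g(X_i))+\Psi(g)]&=\tfrac12\sup_{g,g'}[\chi(g(X_i))-\chi(g'(X_i))+\Psi(g)+\Psi(g')]\\&\le E_{\sigma_i}\sup_g[6\beta\sigma_ig(X_i)+\Psi(g)].\end{aligned}$$
This is the usual contraction argument. Applying it to each index gives the bound
$$2E\sup_g\big[6\beta\langle\sigma,g\rangle_n-\tfrac\epsilon2\|g\|_n^2\big]\le36\beta^2EZ(\sigma)^2/\epsilon\le C\beta^2u_j/\epsilon .$$
So the two norms in the claim, named $x$ and $y$ in either order, satisfy $x^2\le(1+\epsilon)y^2+z^2/\epsilon$ with $z=C\beta\sqrt{u_j}$. The choice $\epsilon=\min(1,z/y)$ gives $x\le y+2z$. ∎

### B.3 One Step of the Algorithm

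Define $b_j,b_j^*\ge0$ by
$$b_j=\mathsf N(m-\Pi_{T_j}m),\qquad(b_j^*)^2=E\sum_{t\in T_{j-1}}\nu(t)\Big[\operatorname{Var}_t(m)-\sup_{P\in\mathcal D(t)}\mathbf S_m(t;P)\Big].$$
By Pythagoras' theorem, $b_j^*$ is the infimum of $\mathsf N(m-\Pi_{T^*}m)$ over all $T^*$ obtained by applying some candidate to each cell of $T_{j-1}$. In particular, $b_j^*\le b_j\le b_{j-1}$.

Let $Y'$ be $Y$ clipped to $[-\beta,\beta]$. Put $Y''=Y-Y'$ and $\epsilon_j(\beta)=\beta\sqrt{u_j}+\|Y''\|_2$.

**Lemma 3.** For $j\ge1$ and $\beta>0$, each of
$$\mathsf N_n(\hat m_j-m),\qquad\mathsf N(\hat\Pi_{T_j}Y'-m),\qquad b_j$$
is at most $b_j^*+C\epsilon_j(\beta)$.

*Proof.* Take $g_0=E[Y'\mid X=\cdot\,]$, so that $\|m-g_0\|\le\|Y''\|_2$. Take $T^*$ as above and put $f^*=\Pi_{T^*}g_0$. Maximizing $\widehat{\mathbf S}$ minimizes the residual sum of squares in each cell. Therefore
$$\|Y-\hat m_j\|_n\le\|Y-f^*\|_n .$$
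Put $\xi=Y-g_0(X)$, $A=\|\hat m_j-g_0\|_n$ and $A_*=\|f^*-g_0\|_n$. Both $T_j$ and $T^*$ belong to $\mathcal T_j$, so expanding the squares gives
$$A^2-2Z(\xi)A\le A_*^2+2Z(\xi)A_* .$$
Hence $A\le A_*+2Z(\xi)$.

Since $Z(\xi)\le Z(Y'-g_0(X))+\|Y''\|_n$, Lemma 2(a) gives $(EZ(\xi)^2)^{1/2}\le C\epsilon_j(\beta)$. By Lemma 2(b),
$$(EA_*^2)^{1/2}\le\mathsf N(m-\Pi_{T^*}m)+C\epsilon_j(\beta).$$
Taking the infimum over $T^*$ yields $\mathsf N_n(\hat m_j-g_0)\le b_j^*+C\epsilon_j(\beta)$, and the first bound follows.

Next, $\|\hat\Pi_{T_j}Y'-g_0\|_n\le A+\|Y''\|_n$, and $\hat\Pi_{T_j}Y'$ is bounded by $\beta$. Lemma 2(b) gives the second bound. The third follows from the second, because $\Pi_{T_j}m$ is the best approximation of $m$ that is constant on the cells of $T_j$. ∎

### B.4 Large Responses

For $M=\|Y\|_q$, put
$$\beta_j=M(n/L^j)^{1/q},\qquad e_j=M\sqrt{\ell_j}\,(L^j/n)^{1/2-1/q}.$$
For finite $q$ we have $E(Y'')^2\le M^q\beta^{2-q}$, and for $q=\infty$ and $\beta=M$ we have $Y''=0$. In both cases $\epsilon_j(\beta_j)\le2e_j$.

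**Lemma 4.** With $\beta=\beta_k$, we have $\mathsf N(\hat\Pi_{T_k}Y'')\le Ce_k$.

*Proof.* Let $q<\infty$, and choose $\gamma\in(2/q,1)$. For $v>0$ put $A_v=\{|\hat\Pi_{T_k}Y''|>v\}$. Add an independent second sample with covariates $X_i'$. Let $S$ be the number of the $2n$ responses whose modulus exceeds $v$. Every leaf in $A_v$ contains such a response, so $A_v\in\mathcal U_{k,S}$. Therefore
$$E\big[\nu(A_v)-2\nu_n(A_v)\big]\le\frac1nE\max_{A\in\mathcal U_{k,S}}\sum_i\big(1_A(X_i')-2\cdot1_A(X_i)\big).$$
For each $i$ independently, exchange the $i$th observations of the two samples with probability $1/2$. This changes neither the joint law nor $S$. Given the pooled sample and the randomization, the summands for a fixed $A$ are independent. Each equals $0$, equals $-1$, or is uniform on $\{1,-2\}$.

Since $(e^{0.4}+e^{-0.8})/2<1$, the conditional expectation of the maximum is at most $2.5\log\Delta_{k,S}$. Moreover, $ES\le2n(M/v)^q=2L^k(\beta/v)^q$. Lemma 1 and Jensen's inequality give
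$$E\nu(A_v)\le2E\nu_n(A_v)+Cu_k\min\{1,(\beta/v)^{q\gamma}\}.$$
Multiply by $2v$ and integrate over $v$. As $q\gamma>2$,
$$\mathsf N(\hat\Pi_{T_k}Y'')^2\le2E(Y'')^2+C\beta^2u_k\le Ce_k^2 .\qquad∎$$

Lemmas 3 and 4 together show that, for $k\ge1$,
$$\sqrt{\mathcal R_k}\le b_k^*+Ce_k.\tag{1}$$

## Appendix C. Proofs

### C.1 Proof of Theorem 1

The case $k=0$ is immediate. The partition $T_{j-1}$ is independent of the randomization at its own cells, so (C1) gives $b_j^*\le\sqrt{1-\rho}\,b_{j-1}$. By Lemma 3,
$$b_j\le\sqrt{1-\rho}\,b_{j-1}+Ce_j,\qquad b_0^2=\operatorname{Var}m(X).$$
Together with (1), this yields $\sqrt{\mathcal R_k}\le(1-\rho)^{k/2}b_0+C\sum_{j=1}^ke_j$. Finally, $\ell_j\le\ell_k(1+(k-j)\log L)$ and $q>2$ imply $\sum_{j\le k}e_j\le Ce_k$. ∎

### C.2 Proof of Proposition 1

(a) Let $X$ be uniform on $[0,1)^2$ and put $\lambda=1/\alpha_1$. Let $\chi$ have mean $0$ and variance $1$ under the uniform law on $\{0,\dots,L-1\}$. Let $\xi_i$ be the $i$th digit of $x_1$ in base $L$, and define
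$$m(x)=c_0+\sum_{i\ge1}\sqrt{\lambda(1-\lambda)^{i-1}}\,\chi(\xi_i),$$
with $c_0$ so large that $m\ge1$. The errors are independent random signs. There is a single candidate. With probability $\delta$ it divides the first side of the cell into $L$ equal parts, and otherwise it divides the second side in this way.

If the first side has been divided $i$ times, then $\operatorname{Var}_t(m)=(1-\lambda)^i$, and dividing it again removes the fraction $\lambda$ of this variance. So (C1\*) holds and $b_k^2=(1-\delta\lambda)^k$.

The tree is independent of the data, and every leaf has mass $L^{-k}$. Given that a leaf contains $N\ge0$ observations, $E(\hat Y(t)-\bar m(t))^2\ge1/(N+1)$. By Jensen's inequality, $\mathcal R_k\ge b_k^2+1/(1+nL^{-k})$.

(b) Let $X$ be uniform on $[0,1]^2$. At the root, offer all splits $(A,A^c)$ with $A$ an open axis-parallel rectangle, and break ties in favour of the largest area of $A$. At other cells, offer only $(t,\emptyset)$. Then (Tree)(b) holds with $V=4$.

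Let $Y$ be symmetric and independent of $X$. Let $|Y|=y_i=(n_i/2^i)^{1/2}$ with probability $1/n_i$ for $i\ge1$, and let $Y=0$ otherwise. The integers $n_i$ are chosen inductively, each large enough for the following statements.

Let $n=n_i$. With probability at least $1/3$, exactly one response, say $Y_1$, has modulus $y_i$, and all others have modulus at most $y_{i-1}$. Condition on this event. The quantity $(n\widehat{\mathbf S})^{1/2}$ is the modulus of the inner product of the responses with a unit vector depending on $A$. The contribution of $Y_1$ has modulus $y_i(1/N-1/n)^{1/2}$, where $N$ counts the observations on its side of the split. By Hoeffding's inequality and a union bound, with high probability the other responses contribute at most $y_{i-1}\log n$ for all $A$ at once. So the selected split isolates $X_1$. With high probability $X_1$ is not extreme in either coordinate, and then the isolated side is $A$.

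Put $w=2^i$. For $j=1,\dots,J$, consider the rectangle centered at $X_1$ with sides $n^{-1/2}(\log n)^j$ and $wn^{-1/2}(\log n)^{-j}$. These rectangles have area $w/n$ and pairwise overlaps of area $o(1/n)$. As $n\to\infty$, the numbers of other observations in them converge to independent Poisson($w$) variables. Choosing first $J$ and then $n_i$ large, one of them contains only $X_1$ with high probability.

The selected $A$ then has area at least $w/n$, and the loss is at least $y_i^2w/n=1$. Hence $\mathcal R_k\ge1/4$ along $(n_i)$. ∎

### C.3 Proof of Theorem 2

Fix $\eta$, take $\Lambda,f,\psi$ from (C0), and put $c_j=\mathsf N(f-\Pi_{T_j}f)$. Multiply (C0) by $\nu(t)$, sum over $t\in T_{j-1}$ and take expectations. The selected split decreases the impurity of $f$ by at least the infimum in (C0), so
$$b_{j-1}^2\le\Lambda\big[b_{j-1}^2-(b_j^*)^2+c_{j-1}^2-c_j^2\big]+\eta .$$
For fixed $j$, we have $\inf_\beta\epsilon_j(\beta)\to0$ as $n\to\infty$. Lemma 3 therefore gives $(b_j^*)^2=b_j^2+o(1)$. Summing over $j\le J$ for a fixed $J$,
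$$Jb_J^2\le\Lambda(b_0^2+c_0^2)+J\eta+o(1).$$
Since $b_k^*\le b_J$ for $k\ge J$, and $J$ and $\eta$ are arbitrary, $b_k^*\to0$. The first claim follows from (1).

For the second claim, let $[\,\cdot\,]$ denote clipping at $\pm\beta_n$. Apply Lemma 2(b) with $g_0=[m]$, and then Lemma 3:
$$\mathsf N([\hat m_k]-[m])\le\mathsf N_n(\hat m_k-m)+C\beta_n\sqrt{u_k}\le b_k^*+C\epsilon_k(\beta_n)\to0 .$$
Finally, $\|[m]-m\|\to0$. ∎

### C.4 Proof of Theorem 3

If $P$ refines $\{t\cap A,t\setminus A\}$, the Cauchy–Schwarz inequality gives, for real $h$,
$$\operatorname{Cov}_t(h,1_A)^2\le\mathbf S_h(t;P).\tag{2}$$
Fix $\eta>0$ and a polynomial $g$ with $\|m-g\|^2\le\eta/4$. Constants in this proof depend only on $g$ and $d$. Since $x^a=\int_0^1ac^{a-1}1\{x>c\}\,dc$ for $a\ge1$, there are bounded functions $w_I$ with
$$g=g(0)+\sum_{\emptyset\ne I\subseteq\{1,\dots,d\}}\int_{[0,1]^d}w_I(c)\,s_I\,dc,\tag{3}$$
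where $s_I$ is formed with the cut points $c$.

For an integer $N$, divide each axis into $[0,1/N],(1/N,2/N],\dots$. Let $f$ be the vector of the indicators of all unions of the resulting boxes. Fix a cell $t$ and put
$$G=E\sup_P\mathbf S_m(t;P),\qquad F=E\inf_P\mathbf S_f(t;P).$$
For $|J|=r$, let $\omega_J(c)$ be the smallest $\nu_t$-mass of the $2^r$ orthants. Put $\Omega=\sum_{|J|=r}\int\omega_J(c)\,dc$.

Call coordinate $j$ *active* if $c_j$ is interior to the smallest interval containing $\{x_j:x\in t\}$. On this interior, the random cut point has Lebesgue density at least $1$. For almost every $c$, the indicator $s_j$ of an inactive coordinate is constant on $t$, and then $\omega_J(c)=0$ for all $J\ni j$.

*Step 1: if all orthants have mass, every candidate makes progress.* For one batch, put $Z=\min\{1,\inf_P\mathbf S_f(t;P)\}^{1/2}$. Take a candidate and its set $A$ from (i). Let $\tilde A$ arise from $A$ by rounding the cut points up to the grid. Let $\pi_j(c_j)$ be the $\nu_t$-mass of the grid slab containing $c_j$, so that $\int_0^1\pi_j=1/N$. Then
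$$\operatorname{Cov}_t(1_{\tilde A},1_A)\ge\operatorname{Var}_t(1_A)-\nu_t(A\triangle\tilde A)\ge\tfrac12\omega_J(c)-\sum_{j\in J}\pi_j(c_j).$$
As $1_{\tilde A}$ is a component of $f$, (2) gives $\omega_J\le2Z+2\sum_j\pi_j$. Integrating over the active cut points yields $\Omega\le C(EZ+1/N)$.

Since $0\le Z\le1$, the event $Z\ge EZ/2$ has probability at least $EZ/2$. The batches are independent, so $F\ge(EZ/2)^{W+2}$. Therefore
$$\Omega\le C\big(F^{1/(W+2)}+1/N\big).\tag{4}$$

*Step 2: if some orthants are light, interactions reduce to lower order.* We adapt the polynomial proof of the Sauer–Shelah lemma (Smolensky, 1997). Fix $c$. For each $J$ of size $r$, remove a lightest orthant from $t$, and call the remaining set $t'$. Then $\nu_t(t\setminus t')\le\sum_J\omega_J(c)$.

The indicator of the removed orthant vanishes on $t'$. It equals $\pm s_J$ plus a combination of the $s_I$ with $I\subsetneq J$, with coefficients in $\{0,\pm1\}$. Use these identities repeatedly to lower degrees, and then substitute the constant values of the inactive $s_j$. This shows that every $s_I$ agrees on $t'$ with a combination of products $s_{I'}$, where $|I'|<r$ and all coordinates in $I'$ are active. The coefficients are bounded in terms of $d$. Hence
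$$|\operatorname{Cov}_t(m,s_I)|\le C\sum_{\substack{0<|I'|<r\\ I'\text{ active}}}|\operatorname{Cov}_t(m,s_{I'})|+C\Big(\operatorname{Var}_t(m)\sum_J\omega_J(c)\Big)^{1/2}.$$
By (ii) and (2), the integral of $\operatorname{Cov}_t(m,s_{I'})^2$ over those $c$ for which $I'$ is active is at most $\binom drG$. So (3) and the Cauchy–Schwarz inequality give
$$|\operatorname{Cov}_t(m,g)|\le C\sqrt G+C\sqrt{\operatorname{Var}_t(m)\,\Omega}.\tag{5}$$

*Step 3: conclusion.* As in Klusowski and Tian (2024), we bound the variance through the covariance with an approximating function:
$$\operatorname{Var}_t(m)\le\operatorname{Var}_t(m-g)+2\operatorname{Cov}_t(m,g).$$
Insert (5), absorb $\frac12\operatorname{Var}_t(m)$ on the left, and use (4). This gives
$$\operatorname{Var}_t(m)\le2\operatorname{Var}_t(m-g)+C\big(\sqrt G+F^{1/(W+2)}+1/N\big).$$
Choose $N$ with $C/N\le\eta/4$. Choose $\Lambda$ such that $C(\sqrt x+y^{1/(W+2)})\le\eta/4+\Lambda(x+y)$ for all $x,y\ge0$. Neither choice depends on $t$, and (C0) holds with $\psi=2(m-g)^2+\eta/2$. ∎

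### C.5 Proof of Theorem 4

Constants may now depend on $d$ and on the bound for $Y$. Put
$$\tau=\sqrt{\log n/n},\qquad\Gamma=\sqrt{\nu(t)\mathbf S_m(t;P)},\qquad\hat\Gamma=\sqrt{\nu_n(t)\widehat{\mathbf S}(t;P)}.$$
Estimates of the following kind also underlie Mazumder and Wang (2023).

**Lemma 5.** There are events $\mathcal E_n$, depending only on the data and with probability tending to one, on which $|\hat\Gamma-\Gamma|\le C\tau$ for all rectangles $t$ and all cuts $P$.

*Proof.* We may assume $0\le Y\le1$. Apply Bernstein's inequality and a union bound to the rectangles with corners in $n^{-1}\mathbb Z^d$. Any other rectangle lies between two of these whose volumes differ by $O(1/n)$. So with probability tending to one, for all rectangles $A$ and for $U\in\{1,Y\}$,
$$\Big|\frac1n\sum_iU_i1_A(X_i)-E[U1_A(X)]\Big|\le C\big(\tau\sqrt{\nu(A)}+\tau^2\big).$$
This implies
$$\big|\sqrt{\nu_n(A)}-\sqrt{\nu(A)}\big|\le C\tau,\qquad\sqrt{\nu_n(A)}\,\big|\hat Y(A)-\bar m(A)\big|\le C\tau,$$
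the second bound being trivial if $\nu_n(A)\le\tau^2$. Now $\hat\Gamma$ is the Euclidean norm of the vector with entries $\sqrt{\nu_n(t_l)}(\hat Y(t_l)-\hat Y(t))$. Each entry is within $C\tau$ of its population version. ∎

On $\mathcal E_n$, the selected cut thus has a value of $\Gamma$ that falls short of any candidate's by at most $2C\tau$.

*A reduction for (a) and (c).* In both parts, $m=\varphi+\sum_{j\ge3}g(x_j)$ for some $g$. Call a cell *blind* if its first two sides are $[0,1]$. On a blind cell, every cut in coordinate 1 or 2 has $\Gamma=0$. So on $\mathcal E_n$, its daughters are blind as soon as one candidate has $\Gamma>2C\tau$. Since `mtry` $\ge3$, some coordinate $j\ge3$ is always on offer.

It suffices to show that the leaf containing $X$ is blind with probability tending to one. Indeed, $\varphi$ integrates to zero over blind cells and the estimators are bounded, so then $E\int\tilde m\varphi\to0$. As $\int m\varphi=\|\varphi\|^2=1/144$, the Cauchy–Schwarz inequality gives $\liminf\tilde{\mathcal R}\ge1/144$.

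*Proof of (a).* Fix $c'\in(c,1/3)$. The leaves of mass below $n^{-c'}$ have total mass at most $n^{c-c'}\to0$. Every ancestor $t$ of any other leaf has $\nu(t)\ge n^{-c'}$. If $t$ is blind and its side in a coordinate $j\ge3$ is $I$, the midpoint cut has
$$\Gamma^2=\nu(t)|I|^2/16\ge n^{-3c'}/16\gg\tau^2 .$$
By induction along the branch, the leaf is blind on $\mathcal E_n$ for large $n$.

*Proof of (b).* Put $x_*=1/160$. For $x<x_*$, let
$$y(x)=\frac1{x_*-x},\qquad\Phi(x)=e^{-\sqrt{y(x)}}\sin(\pi y(x)),$$
and let $\Phi=0$ on $[x_*,1]$. This function is smooth. Let $h\ne0$ be smooth and supported in $[1/2,1]$, with $\int h=0$. Define
$$m(x)=h(x_1)h(x_2)+\sum_{j=1}^d\Phi'(x_j).$$
We claim that on $\mathcal E_n$, for large $n$ and all $i\le k$, every tree has a cell at level $i$ whose sides run from some $a_j<x_*$ to $1$, with $y(a_j)\le160(i+1)$. This is true for $i=0$.

Let $t$ be such a cell, let $j$ be the coordinate selected in it, and put $a=a_j$, $y=y(a)\ge160$ and $w=e^{-\sqrt y}$. The interaction has no marginal effect on $t$. So the cut at $s$ in coordinate $j$ has
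$$\mathbf S_m=\frac{[(1-a)\Phi(s)-(1-s)\Phi(a)]^2}{(1-a)^2(s-a)(1-s)}.$$
Since $|\Phi|\le w$ on $[a,1]$ and $\Phi=0$ on $[x_*,1]$, every cut satisfies $\mathbf S_m\le5w^2/(s-a)$.

There is also a cut $s$ for which $y(s)\in(y,y+2]$ is a half-integer and $\Phi(s)\Phi(a)\le0$. It satisfies $s-a\le2/y^2$ and $\Phi(s)^2\ge w^2/2$, and hence $\mathbf S_m\ge w^2y^2/4$. For this cut,
$$\Gamma^2\ge2^{-d}\exp\big(-2\sqrt{160(k+1)}\big)=n^{-o(1)}\gg\tau^2 .$$
The selected cut therefore reaches at least half of this value of $\Gamma$, that is, $\mathbf S_m\ge w^2y^2/16$. By the upper bound, it has $s-a\le80/y^2$. Thus $s<x_*$ and $y(s)\le y/(1-80/y)\le y+160$, which proves the claim.

So on $\mathcal E_n$ every tree, and hence $\tilde m$, is constant on $[1/2,1]^d$. On this cube $m=h(x_1)h(x_2)$ has mean zero. Hence $\liminf\tilde{\mathcal R}\ge\int_{[1/2,1]^d}m^2>0$.

*Proof of (c).* We first show that leaves are not too small. For `mtry` independent uniform variables $U_w$, define $\kappa\in(0,1/2)$ by
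$$E\max_w\big(\sqrt{U_w}+\sqrt{1-U_w}\big)=2^{1/2-\kappa}.$$
By induction over the levels, $E\sum_{t\in T_k}\sqrt{\nu(t)}\le2^{k(1/2-\kappa)}\le n^{1/2-\kappa}$. So the leaf containing $X$ has mass below $n^{-1+\kappa}$ with probability at most $n^{-\kappa/2}$.

Next we construct a rough function $g$. Put $\alpha=\kappa/8$, let $D(x)$ be the distance from $x$ to the nearest integer, and define the Takagi-type function
$$\Phi(x)=\sum_{i\ge0}16^{-(1+\alpha)i}D(16^ix).$$
It is Lipschitz, and we take $g=\Phi'$.

Let $l$ be affine, and consider a 16-adic interval of length $16^{-i}$, rescaled to $[0,1]$. There, $16^{(1+\alpha)i}(\Phi-l)$ is the sum of $D$, an affine function and a remainder bounded by $1/30$. The sum of the first two has slope of modulus at least $1$ on one half of the interval. It therefore has modulus at least $1/8$ on the first or the last quarter of that half. So on one of the 16 subintervals of the next generation,
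$$|\Phi-l|\ge16^{-(1+\alpha)i-1}.$$

Any interval $I$ is covered by two 16-adic intervals of length $16^{-i}$, where $16^{-i-1}<|I|\le16^{-i}$. Apply the last bound in $p$ successive generations. For $s$ uniform on $I$, it follows that
$$|\Phi(s)-l(s)|\ge|I|^{1+\alpha}16^{-2p-1}\tag{6}$$
fails with probability at most $32(15/16)^p$.

Now let $t$ be blind with side $I$ in a coordinate $j\ge3$, and let $l$ be the chord of $\Phi$ over $I$. Then $\operatorname{Cov}_t(m,1\{x_j\le s\})=(\Phi(s)-l(s))/|I|$. Take $p=\lfloor(\kappa/8)\log_{16}n\rfloor$. If (6) holds and $\nu(t)\ge n^{-1+\kappa}$, then (2) and $|I|\ge\nu(t)$ give
$$\Gamma^2\ge\nu(t)^{1+2\alpha}16^{-4p-2}\ge n^{-1+\kappa/4}/256\gg\tau^2 .$$
The cut points at each node on the branch of $X$ are drawn independently of the past. So the probability that (6) fails for one of them is at most $32dk(15/16)^p\to0$. The leaf containing $X$ is therefore blind with probability tending to one. ∎

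### C.6 The Grid Conditions of BHMM

BHMM assume two grid conditions in place of (Tree). Their proof uses the first to bound by $n^{O(k)}$ the number of grid approximations $t^\#$ of reachable cells $t$ of depth at most $k$. The second, together with the bounded density, places each $t\triangle t^\#$ in a union of $k$ sets from a family of $n^{O(1)}$ sets, each of probability $O(n^{-1-\epsilon})$. We show that these two properties also suffice for Theorem 1, with $\ell_k=O(k\log n)$.

By a union bound there is a constant $K$ such that, with probability $1-O(1/n)$, no set of the family contains more than $K$ of $2n$ sample points. The sample points in $t$ are then determined by $t^\#$, the $k$ sets, and a subset of at most $kK$ points. So the number $N$ of subsets of the sample cut out by such cells satisfies $E\log N=O(k\log n)$.

Lemma 1 enters the proofs only through $E\log\Delta_j$ and $E\log\Delta_{k,S}$. We have
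$$\log\Delta_j\le L^j\log N,\qquad\log\Delta_{k,S}\le\min(S,L^k)\log(N+1).$$
Deleting one point at most halves $N$, so $E[S\log(N+1)]\le ES\cdot E\log(2N+1)$. These are the bounds needed in Lemmas 2 and 4. In the setting of BHMM, we thus obtain consistency for every $\delta>0$, every $q>2$ and all diverging depths $k\le c\log_Ln$ with $c<1$.
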